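\documentclass[numbers,sort&compress]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\eff}{\varepsilon^{\mathrm{eff}}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}^d}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\ds}{\,\mathrm{d}o}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of homogenization for time-harmonic Maxwell's equations
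in plasmonic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Maier, Margetis and Mellet on the
  homogenization of Maxwell's equations in a dielectric that contains a
  periodic array of conducting sheets. The hard step of the original proof is
  to identify the limit of the currents on the sheets. We remove this step by
  unfolding the electric field into one fixed Hilbert space whose norm contains
  both the curl and the tangential trace. Bulk field and trace then pass to the
  weak limit together, and one family of test fields yields the cell problem
  and the effective equation. The same argument covers tensor coefficients and
  curved Lipschitz sheets, and it uses no derivative of the surface
  conductivity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A plasmonic crystal is made by stacking atomically thin conductors, such as
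graphene, in a dielectric host. When the spacing $d$ is small and the
conductivity of each sheet is of order $d$, the stack responds to light like a
bulk medium. The real part of its permittivity can be tuned toward zero, which
is one reason for the interest in such structures~\cite{MMKLM,LLM}. Maier,
Margetis and Mellet~\cite[Theorem~2.4]{MMM} justified this effective
description. Our purpose is to prove their theorem by a simpler route, which
has three steps.

\begin{itemize}
  \item
    We write the bulk and surface terms as one integral against one measure.
    After multiplication by a fixed complex number, the resulting form is
    coercive uniformly in $d$.
  \item
    We rescale the field around each cell and take a weak limit in a space
    that controls the trace on the sheets (Lemma~\ref{lem:compact}).
  \item
    We test the equation with a smooth field plus an oscillating gradient, and
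    read off the limit problem.
\end{itemize}

No result from homogenization theory is assumed. Apart from elementary facts on
Hilbert and Sobolev spaces, we quote only the density of smooth fields in the
usual energy space for the impedance boundary condition.

\subsection{Problem formulation}
\label{subsec:formulation}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $Y=[0,1)^3$.
Periodic always means $\Z^3$-periodic. Let $S\subset\R^3$ be a closed periodic
set that, near each of its points, is the graph of a Lipschitz function in
suitable Cartesian coordinates. Put $\Sigma_0=S\cap Y$. The sheets form a
relatively open subset $\Sigma^d$ of $\Omega\cap dS$, and we require that only
points within distance $O(d)$ of $\pa\Omega$ be left out. The geometry
of~\cite[Theorem~2.4]{MMM} is the special case
\[
  S=\R^2\times\Z,\qquad \Omega=\Sigma\times(-L,L),\qquad
  \Sigma^d=\bigcup_{-L<kd<L-d}\Sigma\times\{kd\}.
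\]

We write $\nu$ for a unit normal, $P_T$ for the tangential projection,
$u_T=P_Tu$, and $[\,\cdot\,]$ for a jump in the direction of $\nu$. The
permittivity and the surface conductivity are
\[
  \e^d(x)=\e(x,x/d),\qquad \sigma^d(x)=d\,\sigma(x,x/d),
\]
where $\e$ and $\sigma$ are periodic in the second variable. They may be
complex scalars or tensors, with $\sigma(x,y)$ acting on the tangent plane of
$S$ at $y$. Given constants $\omega,\mu,\lambda>0$ and a source
$J_a\in L^2(\Omega;\C^3)$, the fields satisfy
\begin{equation}\label{eq:maxwell}
  \begin{aligned}
    &\curl E^d=i\omega\mu H^d,\quad \curl H^d=-i\omega\e^dE^d+J_a
      &&\text{in }\Omega\setminus\Sigma^d,\\
    &[\nu\times E^d]=0,\quad [\nu\times H^d]=\sigma^dE^d_T
      &&\text{on }\Sigma^d,\\
    &H^d\times\nu=\lambda E^d_T
      &&\text{on }\pa\Omega.
  \end{aligned}
\end{equation}

\subsection{Main result}

As $d\to0$, the pair $(E^d,H^d)$ tends weakly to the solution $(\ME,\MH)$ of
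\[
  \curl\ME=i\omega\mu\MH,\qquad \curl\MH=-i\omega\eff\ME+J_a
  \qquad\text{in }\Omega,
\]
with the same boundary condition. The effective permittivity is
\begin{equation}\label{eq:eff}
  \eff(x)=\int_Y\e\,(I+\na_y\chi)\dy
  -\frac1{i\omega}\int_{\Sigma_0}\sigma P_T(I+\na_y\chi)\ds .
\end{equation}
The $j$th column of $\na_y\chi$ is $\na_y\chi_j$, where $\chi_j(x,\cdot)$ is
periodic and $p_j=e_j+\na_y\chi_j$ solves the cell problem
\begin{equation}\label{eq:cellstrong}
  \na_y\cdot(\e p_j)=0\quad\text{off }S,\qquad
  [\nu\cdot\e p_j]=\frac1{i\omega}\na_T\cdot(\sigma P_Tp_j)\quad\text{on }S.
\end{equation}
The precise statement is Theorem~\ref{thm:hom}.

\subsection{Novelty and scope}

The proof in~\cite{MMM} first takes two-scale limits of $E^d$ and $H^d$ in the
bulk. Such limits do not see the sheets, so the surface integrals need a
separate analysis. There the sheets are shifted by $td$, the surface integral
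is bounded in $H^1$ as a function of $t$, its weak limit is computed, and the
result is evaluated at $t=0$ \cite[Proposition~4.4, Lemmas~4.5 and~4.6]{MMM}.
This argument differentiates $\sigma$ and uses flatness. Curved sheets require
a further change of variables \cite[Appendix~B]{MMM}.

Our observation is that the energy estimate already bounds the rescaled field
in a space on which the trace is a bounded operator. \emph{The limit of the
traces is therefore the trace of the limit}, and the separate analysis can be
dropped. We also dispense with the two-scale limit of $H^d$ and with the
regularization of $\mu$ used in~\cite{MMM} to construct solutions.

\subsection{On past works}

The theorem and its variational setting are due to~\cite{MMM}. Amirat and
Shelukhin~\cite{AS} had obtained a closely related result for closed
interfaces. As explained in~\cite{MMM}, they extract a two-scale limit on the
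surfaces and then have to identify it. Both proofs build on two-scale
convergence~\cite{Nguetseng,Allaire}, whose application to Maxwell's equations
without sheets is found in~\cite{WK}.

The tools used here are known. The rescaling is the dilation of Arbogast,
Douglas and Hornung~\cite{ADH}, developed into periodic unfolding by
Cioranescu, Damlamian and Griso~\cite{CDG}. The translation argument for
periodicity comes from that theory. Bossavit, Griso and Miara~\cite{BGM}
applied unfolding to Maxwell's equations in bulk media. For scalar problems,
its compatibility with traces is familiar~\cite{CDZ}, and it has been used for
interfaces carrying a Laplace--Beltrami operator~\cite{AAGT}. The authors
of~\cite{MMM} themselves note a kinship between their shifted integrals and
unfolding. Treating volume and surface as one periodic measure follows
Zhikov~\cite{Zhikov} and Bouchitt\'e and Fragal\`a~\cite{BF}. What we add is
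the use of these ideas in the space $X(Q)$ of Section~\ref{subsec:spaces}, and
the short proof that results.

\subsection{Outline}

Section~\ref{sec:setting} sets up the variational problems and states the
theorems. Well-posedness is proved in Section~\ref{sec:existence} and
convergence in Section~\ref{sec:convergence}. Section~\ref{sec:conclusion}
contains closing remarks. The proof does not depend on the appendices.
\ref{app:coeff} examines the hypothesis on the coefficients, and
\ref{app:strong} adds a strong convergence result.

\section{Homogenization of layered structures}
\label{sec:setting}

\subsection{Weak formulation}

Let $\mathrm{d}o$ denote surface area. We combine bulk and sheets in the
measures
\[
  \mathrm{d}m=\mathrm{d}y+\mathrm{d}o|_{S}\quad\text{on }\R^3,\qquad
  \mathrm{d}m^d=\mathrm{d}x+d\ds|_{\Sigma^d}\quad\text{on }\Omega,
\]
and in the coefficient
\[
  \kappa(x,y)=
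  \begin{cases}
    \e(x,y),& y\notin S,\\
    \frac{i}{\omega}\,\sigma(x,y)P_T,& y\in S,
  \end{cases}
  \qquad \kappa^d(x)=\kappa(x,x/d).
\]
\emph{In integrals against $m$ or $m^d$, the value of a vector field on the
sheets is its tangential trace.} The dot product is bilinear. Set
\begin{align*}
  a^d(u,w)&=\int_\Omega\frac1\mu\curl u\cdot\curl\overline w\dx
   -\omega^2\!\int_\Omega\kappa^du\cdot\overline w\dm^d
   -i\omega\lambda\!\int_{\pa\Omega}u_T\cdot\overline w_T\ds,\\
  a^0(u,w)&=\int_\Omega\frac1\mu\curl u\cdot\curl\overline w\dx
   -\omega^2\!\int_\Omega\eff u\cdot\overline w\dx
   -i\omega\lambda\!\int_{\pa\Omega}u_T\cdot\overline w_T\ds,
\end{align*}
and $\ell(w)=i\omega\int_\Omega J_a\cdot\overline w\dx$. These are the forms
of~\cite{MMM} in different notation. With the spaces defined below, the weak
forms of \eqref{eq:maxwell} and of the effective system are
\begin{align}
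  E^d\in X^d,&\qquad a^d(E^d,\Psi)=\ell(\Psi)\quad\forall\,\Psi\in X^d,
  \label{eq:weak}\\
  \ME\in X^0,&\qquad a^0(\ME,\Psi)=\ell(\Psi)\quad\forall\,\Psi\in X^0,
  \label{eq:weak0}
\end{align}
with $H^d=(i\omega\mu)^{-1}\curl E^d$ and $\MH=(i\omega\mu)^{-1}\curl\ME$.
The weak form of \eqref{eq:cellstrong} is
\begin{equation}\label{eq:cell}
  \chi_j(x,\cdot)\in V,\qquad
  \int_Y\kappa\,(e_j+\na_y\chi_j)\cdot\na\overline v\dm=0
  \quad\forall\,v\in V,
\end{equation}
and \eqref{eq:eff} reads $\eff=\int_Y\kappa\,(I+\na_y\chi)\dm$.

\subsection{Function spaces}
\label{subsec:spaces}

Traces are defined, as usual, by Green's formula. A field $u\in H(\curl)$ has
the square-integrable tangential trace $u_T$ on a Lipschitz surface $\Lambda$
if
\begin{equation}\label{eq:green}
  \int_{B^-}(\curl u\cdot w-u\cdot\curl w)\dx
  =\int_{\Lambda\cap B}(\nu\times u_T)\cdot w\ds
  \qquad\forall\,w\in C_c^\infty(B;\C^3).
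\end{equation}
Here $B$ is any coordinate cylinder in which $\Lambda$ is a graph, $B^-$ is the
part of $B$ on one side of $\Lambda$ (the inner side if $\Lambda=\pa\Omega$),
and $\nu$ points out of $B^-$. This notion is local, and $u$ determines $u_T$.
It is compatible with translations, dilations and multiplication by smooth
functions. Every $H^1$ field has such a trace.

Let $Q=(-1,1)^3$, an open cube that contains $Y$. We use the spaces
\begin{align*}
  X^0&=\{u\in H(\curl;\Omega)\,;\ u_T\in L^2(\pa\Omega)\},\\
  X^d&=\{u\in X^0\,;\ u_T\in L^2(\Sigma^d)\},\\
  X(Q)&=\{u\in H(\curl;Q)\,;\ u_T\in L^2(S\cap Q)\},\\
  V&=\{v\in H^1_{\mathrm{loc}}(\R^3)\text{ periodic}\,;\
     \textstyle\int_Yv\dy=0,\ (\na v)_T\in L^2(\Sigma_0)\},
\end{align*}
with the norms
\begin{align*}
  \|u\|_{X^0}^2&=\|u\|^2_{L^2(\Omega)}+\|\curl u\|^2_{L^2(\Omega)}
    +\|u_T\|^2_{L^2(\pa\Omega)},\\
  \|u\|_{X^d}^2&=\|u\|^2_{L^2(\Omega,m^d)}+\|\curl u\|^2_{L^2(\Omega)}
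    +\|u_T\|^2_{L^2(\pa\Omega)},\\
  \|u\|_{X(Q)}^2&=\|u\|^2_{L^2(Q,m)}+\|\curl u\|^2_{L^2(Q)},
  \qquad \|v\|_V=\|\na v\|_{L^2(Y,m)}.
\end{align*}
Identity \eqref{eq:green} survives $L^2$ limits of $(u,\curl u,u_T)$, so all
four are separable Hilbert spaces. (For $V$, use Poincar\'e's inequality as
well.) We abbreviate $\LL=L^2(\Omega\times Y,\mathrm{d}x\dm;\C^3)$.

The one result we quote does not involve the sheets: \emph{for a bounded
Lipschitz domain $\Omega$, the space $C^\infty(\overline\Omega;\C^3)$ is dense
in $X^0$}~\cite{BBCD}; see also~\cite{SP}. It is also needed in~\cite{MMM}, to
pass from smooth test fields to $X^0$.

\subsection{Main theorems}

Let $[x]_d$ be the point of $d\Z^3$ for which $x\in[x]_d+dY$. We take $\kappa$
and $\kappa^d$ to be measurable and make two assumptions.

\medskip\noindent
\textbf{(A1)} \emph{There are constants $c,C>0$ such that $|\kappa|\le C$ and
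$\Im(\kappa(x,y)\xi\cdot\overline\xi)\ge c|\xi|^2$ for all $x$, $y$ and
$\xi\in\C^3$, with $\xi$ tangential when $y\in S$.}

\medskip\noindent
\textbf{(A2)} \emph{For each compact $K\subset\Omega$, we have
$\kappa([x]_d+dy,y)\to\kappa(x,y)$ in $\mathrm{d}x\dm$-measure on $K\times Y$
as $d\to0$.}

\begin{remark}\label{rem:hyp}
  For scalars, (A1) is the hypothesis of~\cite{MMM}: $\e$ and $\sigma$ are
  bounded, and $\Im\e$ and $\Re\sigma$ have positive lower bounds. Condition
  (A2) holds for any coefficient that is continuous in $x$, however rough in
  $y$. In particular, it holds for the Lipschitz $\sigma$ of~\cite{MMM}. For
  $\e$, it is equivalent to the admissibility that is used tacitly
  in~\cite{MMM} to take the two-scale limit of $\e^dE^d$. Some such condition
  has to be understood, because the theorem is false for a merely measurable
  $\e$. These last two statements are proved in \ref{app:coeff}.
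\end{remark}

\begin{theorem}\label{thm:existence}
  Under \textup{(A1)}, problems \eqref{eq:weak}, \eqref{eq:weak0} and
  \eqref{eq:cell} are uniquely solvable. Moreover,
  $\|E^d\|_{X^d}\le C'\|J_a\|_{L^2(\Omega)}$ with $C'$ independent of $d$.
\end{theorem}

\begin{theorem}\label{thm:hom}
  Assume \textup{(A1)} and \textup{(A2)}, and let $J_a\in L^2(\Omega;\C^3)$.
  As $d\to0$, the fields $E^d$ and $H^d$ converge weakly in $L^2(\Omega;\C^3)$
  to $\ME$ and $\MH=(i\omega\mu)^{-1}\curl\ME$. Here $\ME$ is the solution of
  \eqref{eq:weak0}, with $\eff$ given by \eqref{eq:eff}.
\end{theorem}

\section{Proof of Theorem \ref{thm:existence}}
\label{sec:existence}

Put $M=(C+1)/c$ and $\theta=1+iM$. For $\xi$ as in (A1),
\begin{equation}\label{eq:rotate}
  \Re(-\theta\,\kappa\xi\cdot\overline\xi)
  =M\Im(\kappa\xi\cdot\overline\xi)-\Re(\kappa\xi\cdot\overline\xi)
  \ge|\xi|^2 .
\end{equation}
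Consequently,
\[
  \Re\theta a^d(u,u)\ge\mu^{-1}\|\curl u\|^2_{L^2(\Omega)}
  +\omega^2\|u\|^2_{L^2(\Omega,m^d)}
  +M\omega\lambda\|u_T\|^2_{L^2(\pa\Omega)}.
\]
Thus $\theta a^d$ is bounded and coercive on $X^d$, uniformly in $d$. The
Lax--Milgram theorem gives the unique solution $E^d$ and its bound.

By \eqref{eq:rotate}, the form
$-\theta\int_Y\kappa\na\varphi\cdot\na\overline v\dm$ is coercive on $V$. So
\eqref{eq:cell} has a unique solution, bounded in $V$ uniformly in $x$. The
solution is measurable in $x$, since the same argument applies in
$L^2(\Omega;V)$ and $V$ is separable. Hence $\eff\in L^\infty(\Omega)$.

Finally, let $\xi\in\C^3$ and $p=(I+\na_y\chi)\xi$. Testing the cell problem
with $\sum_j\xi_j\chi_j$ gives
\begin{equation}\label{eq:energy}
  \eff\xi\cdot\overline\xi=\int_Y\kappa p\cdot\overline p\dm .
\end{equation}
Since $\int_Yp\dy=\xi$, we obtain
$\Re(-\theta\,\eff\xi\cdot\overline\xi)\ge\int_Y|p|^2\dy\ge|\xi|^2$. Therefore
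$\theta a^0$ is bounded and coercive on $X^0$, and \eqref{eq:weak0} is uniquely
solvable. \qed

\section{Prerequisites and proof of Theorem \ref{thm:hom}}
\label{sec:convergence}

\subsection{Unfolding}

Let $\Omega^d$ be the set of those $x$ for which the cube $[x]_d+dQ$ lies in
$\Omega$ and meets $dS$ only in $\Sigma^d$. It is a union of cells $d(k+Y)$.
The rest of $\Omega$ is covered by cells within distance $O(d)$ of
$\pa\Omega$, and each of them has $m^d$-measure at most $m(Y)$ times its
volume. Hence
\begin{equation}\label{eq:layer}
  m^d(\Omega\setminus\Omega^d)\to0 .
\end{equation}
For $(x,y)\in\Omega\times Q$, define
\[
  \T f(x,y)=f([x]_d+dy)\quad\text{if }x\in\Omega^d,\qquad
  \T f(x,y)=0\quad\text{otherwise}.
\]
Under $y\mapsto d(k+y)$, both parts of the measure scale by $d^3$. Also, each
point lies in at most eight of the cubes $d(k+Q)$. Summing over cells, we get
\begin{equation}\label{eq:unfold}
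  \int_\Omega\int_Y\T f\dm\dx=\int_{\Omega^d}f\dm^d,\qquad
  \int_\Omega\int_Q|\T f|^2\dm\dx\le8\int_\Omega|f|^2\dm^d .
\end{equation}
The same holds with Lebesgue measure in place of $m$ and $m^d$. For $u\in X^d$,
rescaling gives $\T u(x,\cdot)\in X(Q)$ and
\begin{equation}\label{eq:commute}
  \curl_y\T u=d\,\T(\curl u),\qquad (\T u)_T=\T(u_T).
\end{equation}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
  Let $d\to0$ along a sequence, and let $\|u^d\|_{X^d}$ be bounded. There are
  $u\in X^0$ and $\varphi\in L^2(\Omega;V)$ such that, along a subsequence,
  \[
    u^d\wto u\quad\text{in }X^0,\qquad
    \T u^d\wto u+\na_y\varphi\quad\text{in }\LL .
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:unfold} and \eqref{eq:commute}, $\T u^d$ is bounded in the
  Hilbert space $L^2(\Omega;X(Q))$, and $\curl_y\T u^d\to0$ in
  $L^2(\Omega\times Q)$. Pass to a subsequence with $u^d\wto u$ in $X^0$ and
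  $\T u^d\wto U$ in $L^2(\Omega;X(Q))$. Then $\curl_yU=0$. The map that sends a
  field to its values in $Y$ and its trace on $\Sigma_0$ is bounded from
  $L^2(\Omega;X(Q))$ to $\LL$. So $\T u^d\wto U$ in $\LL$ as well.

  Next, let $k\in\Z^3$. We have $\T u^d(x,y+k)=\T u^d(x+dk,y)$ whenever
  $x,x+dk\in\Omega^d$ and $y,y+k\in Q$. For
  $\psi\in C_c\big(\Omega\times(Q\cap(Q-k))\big)$ and small $d$, it follows that
  \[
    \iint\T u^d(x,y+k)\,\psi(x,y)\dy\dx
    =\iint\T u^d(x,y)\,\psi(x-dk,y)\dy\dx .
  \]
  In the limit, $U(x,y+k)=U(x,y)$. Thus, for almost every $x$, the field
  $U(x,\cdot)$ extends periodically to $\R^3$. The open cubes $k+Q$ cover
  $\R^3$, so the extension is curl-free and has a locally square-integrable
  trace on $S$.

  By the Poincar\'e lemma, this extension equals $\na q$ for some
  $q\in H^1_{\mathrm{loc}}(\R^3)$. Each difference $q(\cdot+e_j)-q$ is a
  constant $\xi_j$, and $q-\xi\cdot y$ is periodic. Hence
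  $U=\xi(x)+\na_y\varphi$, where $\xi=\int_YU\dy$ and $\varphi\in L^2(\Omega;V)$.

  To find $\xi$, apply the Lebesgue version of \eqref{eq:unfold} to $f=u^d\phi$
  with $\phi\in C_c(\Omega)$. Since $\T\phi\to\phi$ uniformly, the limit is
  $\int_\Omega\xi\phi\dx=\int_\Omega u\phi\dx$. Thus $\xi=u$.
\end{proof}

\subsection{The cell problem and the homogenized system}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
  Take any sequence $d\to0$. By Theorem~\ref{thm:existence} and
  Lemma~\ref{lem:compact}, a subsequence satisfies $E^d\wto u$ in $X^0$ and
  $\T E^d\wto U=u+\na_y\varphi$ in $\LL$.

  Fix $\Psi\in C^\infty(\overline\Omega;\C^3)$, $\phi\in C_c^\infty(\Omega)$ and
  $v\in V$. We test \eqref{eq:weak} with
  \[
    \Psi^d=\Psi+\na\big(d\,\phi\,v(\cdot/d)\big)
    =\Psi+\phi\,(\na v)(\cdot/d)+d\,v(\cdot/d)\,\na\phi .
  \]
  We have $\curl\Psi^d=\curl\Psi$, and $\Psi^d=\Psi$ outside the support of
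  $\phi$. The field lies in $X^d$, because $\na v$ has a square-integrable trace
  and the last term is in $H^1$. As $v$ is periodic and both $v$ and $\na v$
  belong to $L^2(Y,m)$,
  \[
    \T\Psi^d=\T\Psi+(\T\phi)\na v+d\,v\,\T(\na\phi)
    \longrightarrow\Phi:=\Psi(x)+\phi(x)\na v(y)
    \quad\text{in }\LL .
  \]
  The potential $d\,\phi\,v(\cdot/d)$ tends to zero in $L^2(\Omega)$ and its
  gradient is bounded there. So $\Psi^d\wto\Psi$ in $L^2(\Omega)$, and
  $\ell(\Psi^d)\to\ell(\Psi)$.

  The curl and boundary terms of $a^d(E^d,\Psi^d)$ involve only $\Psi$, and they
  converge because $E^d\wto u$ in $X^0$. In the remaining term, $\Psi^d=\Psi$ on
  $\Omega\setminus\Omega^d$ for small $d$. By the Cauchy--Schwarz inequality and
  \eqref{eq:layer}, this set contributes $o(1)$. Then \eqref{eq:unfold} gives
  \[
    \int_\Omega\kappa^dE^d\cdot\overline{\Psi^d}\dm^d
    =\int_\Omega\int_Y\T E^d\cdot\overline{(\T\kappa^d)^*\,\T\Psi^d}\dm\dx+o(1).
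  \]
  The matrices $\T\kappa^d$ are uniformly bounded, and by (A2) they converge to
  $\kappa$ in measure. Hence $(\T\kappa^d)^*\T\Psi^d\to\kappa^*\Phi$ strongly in
  $\LL$. Pairing this with $\T E^d\wto U$, we arrive at
  \begin{multline}\label{eq:limit}
    \int_\Omega\frac1\mu\curl u\cdot\curl\overline\Psi\dx
    -\omega^2\int_\Omega\int_Y\kappa U\cdot\overline{(\Psi+\phi\na v)}\dm\dx\\
    -i\omega\lambda\int_{\pa\Omega}u_T\cdot\overline\Psi_T\ds=\ell(\Psi).
  \end{multline}

  First take $\Psi=0$. Since $\phi$ is arbitrary and $V$ is separable, for
  almost every $x$ we have
  \[
    \int_Y\kappa\,(u(x)+\na_y\varphi)\cdot\na\overline v\dm=0
    \qquad\forall\,v\in V .
  \]
  Uniqueness for the cell problem gives $\varphi=\sum_ju_j\chi_j$. Therefore
  $U=(I+\na_y\chi)u$ and $\int_Y\kappa U\dm=\eff u$.

  Now take $\phi=0$. Then \eqref{eq:limit} says that $a^0(u,\Psi)=\ell(\Psi)$
  for smooth $\Psi$, and by density for all $\Psi\in X^0$. By
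  Theorem~\ref{thm:existence}, $u=\ME$. The limit does not depend on the
  subsequence, so $E^d\wto\ME$ in $X^0$ as $d\to0$. In particular, $E^d\wto\ME$
  and $H^d\wto\MH$ in $L^2(\Omega;\C^3)$.
\end{proof}

\section{Conclusion and discussion}
\label{sec:conclusion}

The sheets played a small part in the proof. We used that $\Sigma_0$ has finite
area, that $H^1$ functions have square-integrable traces on it, and that
Green's formula \eqref{eq:green} is stable under rescaling and limits. For this
reason planar sheets, corrugated sheets and closed interfaces need no separate
treatment. These properties also hold for a periodic, relatively open subset of
$S$. The proof therefore applies to ribbons and patches, provided that their
edges carry no line conductivity of the kind considered in~\cite{MMKLM}.

As in~\cite{MMM}, dissipation is essential to the argument, since it is the
source of \eqref{eq:rotate}. We make no claim about lossless materials, and the
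compactness argument gives no rate of convergence.

\appendix

\section{The hypothesis on the permittivity}
\label{app:coeff}

We prove the last two statements of Remark~\ref{rem:hyp}. It suffices to
consider scalar $\e$, and all measures here are Lebesgue measures. A bounded
family $w^d$ in $L^2(\Omega)$ two-scale converges to $w$ if
\[
  \int_\Omega w^d(x)\,\psi(x,x/d)\dx\to\int_\Omega\int_Yw\psi\dy\dx
\]
for all continuous $\psi$ that are periodic in $y$ and compactly supported in
$x$. By \eqref{eq:unfold}, this means that $\T w^d\wto w$ in
$L^2(\Omega\times Y)$. The bulk term in~\cite[Proposition~4.3]{MMM} is treated
by the rule that, for such families,
\begin{equation}\label{eq:rule}
  \int_\Omega\e^dw^d\phi\dx\to\int_\Omega\int_Y\e w\phi\dy\dx
  \qquad\forall\,\phi\in C_c^\infty(\Omega).
\end{equation}

\emph{For bounded $\e$, this rule is equivalent to \textup{(A2)}.} Indeed, (A2)
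for $\e$ says that $\T\e^d\to\e$ strongly in $L^2(\Omega\times Y)$, and this
implies \eqref{eq:rule}. Conversely, \eqref{eq:rule} with $w^d=\psi(x,x/d)$
shows that $\T\e^d\wto\e$. We may then choose $w^d=\overline{\e^d}$ and let
$\phi$ increase to $1$. This gives $\|\T\e^d\|_{L^2}\to\|\e\|_{L^2}$, so the
convergence is strong. Thus (A2) admits all the customary classes of
oscillating coefficients~\cite{Allaire}.

\emph{Measurability alone is not enough.} Take flat sheets and $\sigma=1$. Let
$\e(x,y)=2i$ if $y-nx\in\Z^3$ for some integer $n\ge1$, and let $\e(x,y)=i$
otherwise. This Borel function satisfies (A1). For each $x$ it equals $i$ at
almost every $y$, so \eqref{eq:eff} gives $\eff=iI+\frac i\omega P_T$. However,
$\e^d\equiv2i$ for $d=1/n$. By Theorem~\ref{thm:hom} for the constant
permittivity $2i$, the fields $E^{1/n}$ tend to the solution of
\eqref{eq:weak0} with the tensor $2iI+\frac i\omega P_T$. A field that solves
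both limit problems must vanish, as one sees by subtracting them. The two
solutions therefore differ whenever $J_a\ne0$.

\section{Strong convergence}
\label{app:strong}

The standard energy argument for correctors (compare~\cite{Allaire})
strengthens the conclusion of Theorem~\ref{thm:hom}.

\begin{proposition}
  Under \textup{(A1)} and \textup{(A2)}, $H^d\to\MH$ strongly in
  $L^2(\Omega;\C^3)$, and $\T E^d\to(I+\na_y\chi)\ME$ strongly in $\LL$.
\end{proposition}

\begin{proof}
  Section~\ref{sec:convergence} shows that
  \[
    z^d:=(\curl E^d,\ \T E^d,\ E^d_T)\wto
    z:=(\curl\ME,\ (I+\na_y\chi)\ME,\ \ME_T)
  \]
  in $L^2(\Omega)\times\LL\times L^2(\pa\Omega)$. On such triples, define
  \[
    b^d(f,g)=\int_\Omega\frac1\mu f_1\cdot\overline{g_1}\dx
    -\omega^2\!\int_\Omega\int_Y\tilde\kappa^df_2\cdot\overline{g_2}\dm\dx
    -i\omega\lambda\!\int_{\pa\Omega}f_3\cdot\overline{g_3}\ds,
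  \]
  where $\tilde\kappa^d=\T\kappa^d$ on $\Omega^d\times Y$ and
  $\tilde\kappa^d=\kappa$ elsewhere. By (A2) and \eqref{eq:energy}, each of
  $b^d(z^d,z)$, $b^d(z,z^d)$ and $b^d(z,z)$ tends to $a^0(\ME,\ME)=\ell(\ME)$.
  By \eqref{eq:unfold} and \eqref{eq:rotate},
  \[
    \Re\theta b^d(z^d,z^d)\le\Re\theta a^d(E^d,E^d)
    =\Re\theta\ell(E^d)\to\Re\theta\ell(\ME).
  \]
  Expanding, we find $\limsup\Re\theta b^d(z^d-z,z^d-z)\le0$. The forms
  $\theta b^d$ are uniformly coercive by \eqref{eq:rotate}, so $z^d\to z$
  strongly.
\end{proof}

\end{document}
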